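\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\TV}{\mathrm{TV}\,}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand*\rmd{\mathop{}\!\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Weakly Nonlinear Gas Dynamics]{Global Solutions to Weakly Nonlinear Gas Dynamics\\ with an Arbitrary Integrable Entropy Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global solutions to the system of weakly nonlinear gas dynamics are constructed when the entropy wave and the periodic initial data are merely integrable. They satisfy the entropy condition in its Lax--Oleinik form and obey bounds independent of the initial data. The sound waves acquire the fractional regularity of the entropy wave. If the latter has bounded variation, the solution is unique and its total variation obeys a bound which is optimal up to an absolute constant. The proofs rest on an estimate along arbitrary curves and on a finite-resolution form of the widening of rarefaction waves.
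\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the system of weakly nonlinear gas dynamics,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt\sigma_1+\px\Big(\frac\alpha2\sigma_1^2+\frac\beta2\int_{-1}^1\sigma_2\big(\tfrac{x+y}2\big)\sigma_3(y,t)\rmd y\Big)=0,\\
&\pt\sigma_3-\px\Big(\frac\alpha2\sigma_3^2+\frac\beta2\int_{-1}^1\sigma_2\big(\tfrac{x+y}2\big)\sigma_1(y,t)\rmd y\Big)=0,\\
&t=0:\ \sigma_1=\sigma_{1,0}(x),\ \sigma_3=\sigma_{3,0}(x).
\end{aligned}\right.
\end{equation}
The unknowns are the sound waves $\sigma_1,\sigma_3$. The constants $\alpha,\beta>0$ and the entropy wave $\sigma_2$ are given, and
\begin{equation}\label{per}
\sigma_{i,0}(x+1)=\sigma_{i,0}(x),\quad \int_0^1\sigma_{i,0}\rmd x=0\quad(i=1,3),\qquad \sigma_2(x+\tfrac12)=\sigma_2(x).
\end{equation}
We write $\TV$ for the total variation over one period, and set $M_E=\TV\sigma_2\in[0,\infty]$ and $M_S(t)=\TV\sigma_1(\cdot,t)+\TV\sigma_3(\cdot,t)$.

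A.~Majda and R.~Rosales \cite{MR} derived \eqref{sys} from the full Euler equations with small periodic data; see \cite{Sch} for a justification and \cite{MRS,HS} for the dynamics. In isentropic flow, small periodic waves decay like $1/t$ by the theorem of J.~Glimm and P.D.~Lax \cite{GL}. In \eqref{sys} the entropy wave reflects the two sound waves into each other, and this can stop the decay. R.~Pego \cite{Pego} found time periodic solutions, and B.~Temple and R.~Young \cite{TY} constructed such solutions for the Euler equations themselves. The global theory of \eqref{sys} is due to P.~Qu and Z.~Xin \cite{QX}. For $\sigma_2\in W^{1,1}_{\rm loc}$ and $M_S(0)<\infty$ they obtained a unique global entropy solution, with
\begin{equation}\label{QX}
M_S(t)\le\max\Big\{\frac54M_S(0),\ 300\frac\beta\alpha M_E\Big\}.
\end{equation}

Rougher data have been treated for the related scalar equations $\pt u+\px(u^2/2)=Lu$, with $L$ a convolution. A.~Bressan and K.T.~Nguyen \cite{BN} considered the Hilbert transform and $L^2$ data, and K.~Grunert and K.T.~Nguyen \cite{GN} the Burgers--Poisson equation and $L^1$ data. O.~M{\ae}hlen and J.~Xue \cite{MX} proved well-posedness and one-sided H\"older bounds for odd integrable kernels. E.~Ftaka and K.T.~Nguyen \cite{FN} recently proved existence for singular integrals, and well-posedness with fractional $BV$ regularity for a class of integrable kernels. In all these works $L$ is bounded on $L^2$. For \eqref{sys}, the corresponding property requires the Fourier coefficients of $\sigma_2$ to decay like those of a $BV$ function.

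The flow never smooths the entropy wave, so it is natural to ask how much regularity of $\sigma_2$ is really needed. We show that none is needed for existence, and we find the bounds that replace \eqref{QX}. To state them, put $\T=\mathbb R/\mathbb Z$ and
\[
u_1(x,t)=\alpha\sigma_1(x,t),\quad u_3(x,t)=\alpha\sigma_3(-x,t),\quad k_1(x)=k(x)=\beta\sigma_2(x/2),\quad k_3(x)=k(-x).
\]
With $i'=4-i$ and convolution on $\T$, system \eqref{sys} becomes
\begin{equation}\label{usys}
\pt u_i+\px\big(\tfrac12u_i^2+V_i\big)=0,\qquad V_i=k_i*u_{i'},\qquad i=1,3.
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$. Then $\|k\|_1=\beta\|\sigma_2\|_{L^1(0,1)}$ and $\TV k=\beta M_E$.

When $M_E<\infty$, an \emph{entropy solution} is a pair $u_i\in C([0,\infty);L^1(\T))$ which takes the initial data, is locally bounded for $t>0$, and satisfies
\begin{equation}\label{ent}
\pt\eta(u_i)+\px q(u_i)+\eta'(u_i)\px V_i\le0\quad\text{in }t>0
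\end{equation}
for every convex $\eta\in C^2$, where $q'(u)=u\eta'(u)$. When $M_E=\infty$, the last product has no evident meaning, and we use the Lax--Oleinik form of the entropy condition.

\begin{defn}
A pair $(u_1,u_3)$, square integrable on $\T\times(0,T)$ for all $T$, is a \emph{weak solution} if there are $U_1,U_3\in C(\T\times[0,\infty))$ such that, in the sense of distributions,
\begin{equation}\label{HJ}
\px U_i=u_i,\qquad \pt U_i+\tfrac12u_i^2+V_i=0,
\end{equation}
and $U_i(\cdot,0)$ is the primitive of $u_{i,0}$ with zero mean. It is \emph{admissible} if, for all $x$ and $0\le s<t$,
\begin{equation}\label{LO}
U_i(x,t)=\min_{\gamma\in H^1(s,t),\ \gamma(t)=x}\Big\{U_i(\gamma(s),s)+\int_s^t\Big(\tfrac12\dot\gamma^2-V_i(\gamma(r),r)\Big)\rmd r\Big\}.
\end{equation}
\end{defn}

Although $V_i$ need not be continuous, Lemma \ref{lem:curve} shows that the integral in \eqref{LO} converges absolutely for every weak solution and every $\gamma$. When $V_i$ is continuous, \eqref{LO} is the usual formula for the viscosity solution of \eqref{HJ}.

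The regularity of the entropy wave will be measured by
\[
\omega(h)=\sup_{0\le y\le h}\|\delta_yk\|_1,\qquad \Omega(h)=\Big(\sum_{p\ge0}\sqrt{\omega(2^{-p}h)}\Big)^2\in[0,\infty],
\]
where $\delta_yf=f(\cdot+y)-f$. That of the sound waves will be measured by a periodic form of Chanturia's modulus of variation \cite{Ch},
\begin{equation}\label{nu}
\nu_n(f)=\sup\Big\{\sum_{j=1}^n\big(f(b_j)-f(a_j)\big):\ a_1\le b_1\le a_2\le\dots\le b_n\le a_1+1\Big\},
\end{equation}
where $a_j,b_j$ are Lebesgue points of $f$. Thus $\nu_1(f)$ is the oscillation of $f$, and $\sup_n\nu_n(f)=\frac12\TV f$.

\begin{thm}\label{main}
Let $\sigma_2,\sigma_{1,0},\sigma_{3,0}$ be any locally integrable functions satisfying \eqref{per}. Then \eqref{sys} has a global admissible solution with the following properties, for $i=1,3$ and all $t>0$.
\begin{enumerate}
\item[(i)] With an absolute constant $C$,
\begin{equation}\label{L2}
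\|\sigma_i(\cdot,t)\|_2\le C\Big(\frac1{\alpha t}+\frac\beta\alpha\|\sigma_2\|_{L^1(0,1)}\Big).
\end{equation}
The energy $\|\sigma_1\|_2^2+\|\sigma_3\|_2^2$ at time $t$ does not exceed its value at time $0$, or at almost any earlier time.
\item[(ii)] For every integer $n\ge1$,
\begin{equation}\label{nubound}
\nu_n(\sigma_i(\cdot,t))\le\frac{16}{\alpha t}+\frac{22}\alpha\,n\,\Omega(1/n).
\end{equation}
\item[(iii)] If $M_E<\infty$, this solution is the unique entropy solution, and
\begin{equation}\label{TVbound}
\TV\sigma_i(\cdot,t)\le\frac2{\alpha t}+4\frac\beta\alpha M_E,\qquad M_S(t)\le M_S(0)+10\frac\beta\alpha M_E.
\end{equation}
\item[(iv)] If $\liminf_{h\to0}\omega(h)/(h\log\frac1h)<\infty$, in particular if $M_E<\infty$, there is no other admissible solution.
\end{enumerate}
\end{thm}

By (iii) and (iv), admissible and entropy solutions coincide when $M_E<\infty$. Part (iii) allows jumps in $\sigma_2$, as in the sawtooth wave of \cite{MRS}. Its first bound does not involve the initial data, and its second improves \eqref{QX} for all values of $M_S(0)$ and $M_E$. Part (ii) extends the first bound to all fractional orders.

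\begin{cor}
Suppose that $\omega(h)\le Ah^\vartheta$ for some $\vartheta\in(0,1]$. Then the solution is bounded at each $t>0$, and for $n\ge1$ and $0<h\le1$,
\[
\nu_n(\sigma_i(\cdot,t))\le\frac{C_\vartheta}\alpha\Big(\frac1t+An^{1-\vartheta}\Big),\qquad
\|\delta_h\sigma_i(\cdot,t)\|_1\le\frac{C_\vartheta}\alpha\Big(\frac ht+Ah^\vartheta\Big).
\]
\end{cor}

Appendix \ref{app} shows that \eqref{L2}, \eqref{nubound} and the first bound in \eqref{TVbound} are optimal up to absolute constants, and that the exponents in the Corollary are optimal.

The proof has three ingredients. First, the flux of $U_i$ across a curve controls the $L^2$ norm of $u_i$ on that curve, up to the integral of $V_i$ along it. That integral is an average of integrals of $u_{i'}$ over translates of the same curve. The estimate therefore closes using only $\|k\|_1$. Second, the rough part of $k$ is small in $L^1$, so it has little effect along any curve. Hence $U_i$ is close to a Hopf--Lax solution for short times, and this gives strong compactness without any derivative estimate. For continuous potentials, Sobolev bounds and a.e.\ differentiability of viscosity solutions were obtained by a different method in \cite{CPT}. Third, we apply the widening of rarefaction waves, which underlies \cite{GL,QX} and the estimates for positive waves in \cite{BY,GG}, to difference quotients of $U_i$ and to $n$ waves at a time. The counting is in the spirit of the lap number principle \cite{Mat}, and it involves only differences of $k$.

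\begin{rem}
The existence statement covers every case in which $\sigma_2$ is a locally integrable function. A Dirac mass in $\sigma_2$ would change the principal part of \eqref{sys}. Three points are not settled here. We do not assert uniqueness beyond (iv). We do not know whether $\|\delta_hu_i(\cdot,t)\|_1\le C(h/t+\omega(h))$ holds for moduli that decay more slowly than every power; when $\Omega=\infty$, part (ii) is empty. Finally, we only locate the best constant in place of $4$ in \eqref{TVbound} between $4/(3\pi)$ and $4$.
\end{rem}

Section \ref{sec:app} contains the estimate along curves and proves, under a priori bounds, that approximate solutions converge to an admissible solution. These bounds are established in Section \ref{sec:en}, which completes the proof of existence and of (i). Section \ref{sec:dec} proves (ii)--(iv) and the Corollary.

\section{Approximate Solutions}\label{sec:app}

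Throughout, $N=\|k\|_1$, $\kappa=\TV k=\beta M_E$, and
\[
S=U_1+U_3,\qquad E(t)=\|u_1(\cdot,t)\|_2^2+\|u_3(\cdot,t)\|_2^2,\qquad \mu_i(t)=\int_\T U_i(x,t)\rmd x.
\]
Since $u_i$ and $V_i$ have zero mean, \eqref{HJ} gives
\begin{equation}\label{mu}
\mu_i(s)-\mu_i(t)=\frac12\int_s^t\|u_i(\cdot,r)\|_2^2\rmd r.
\end{equation}
Let $Q_\tau f(x)=\min_y\{f(y)+|x-y|^2/(2\tau)\}$ be the Hopf--Lax operator. We shall use
\begin{equation}\label{HL}
\int_\T(f-Q_\tau f)\rmd x\le\frac\tau2\|f'\|_2^2,\qquad f\in H^1(\T).
\end{equation}
For smooth $f$ this is \eqref{mu} for the Burgers equation, together with the monotonicity of the $L^2$ norm of its entropy solutions. The general case follows by density.

\subsection{An estimate along curves}
For $0\le s<t$ and $\gamma\in H^1(s,t)$, write $\tau=t-s$, $\cE=\int_s^t\dot\gamma^2\rmd r$, and
\[
G(y)=\int_s^t(u_1^2+u_3^2)(\gamma(r)+y,r)\rmd r,\qquad B(y)=S(\gamma(s)+y,s)-S(\gamma(t)+y,t).
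\]

\begin{lem}\label{lem:curve}
There is a probability measure $\Pi$ on $\T$, depending only on $k$, such that for every weak solution and every such curve
\begin{equation}\label{G}
G\le16\cE+64N^2\tau+8\,\Pi*B\quad\text{a.e. on }\T.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{HJ} and the chain rule, which is justified by mollifying in $x$, for a.e.\ $y$
\[
\frac12\int_s^tu_i^2\rmd r=\int_s^t(\dot\gamma u_i-V_i)\rmd r+U_i(\gamma(s)+y,s)-U_i(\gamma(t)+y,t),
\]
where $u_i$ and $V_i$ are evaluated at $(\gamma(r)+y,r)$. We have $\dot\gamma u_i\le\dot\gamma^2+\frac14u_i^2$. If $N=0$, this already gives \eqref{G} with $\Pi$ the Dirac mass. Otherwise we also use
\[
|V_i|\le|k_i|*\Big(\frac{u_{i'}^2}{16N}+4N\Big).
\]
Let $P=(|k_1|+|k_3|)/(2N)$, which is a probability density. Summing over $i$ gives
\[
G\le8\cE+32N^2\tau+4B+\tfrac12P*G.
\]
We iterate this inequality. Since $G\in L^1(\T)$, the remainder $2^{-j}P^{*j}*G$ tends to zero in $L^1$. This gives \eqref{G} with $\Pi=\sum_{j\ge0}2^{-j-1}P^{*j}$.
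\end{proof}

Put $\bar B=(\max S(\cdot,s)-\min S(\cdot,t))_+$. By Fubini's theorem and the Cauchy--Schwarz inequality, for any $\phi\in L^1(\T)$,
\begin{equation}\label{trace}
\int_s^t(|\phi|*|u_i|)(\gamma(r),r)\rmd r\le\|\phi\|_1\sqrt{\tau\|G\|_\infty}\le\|\phi\|_1\big(4\sqrt{\tau\cE}+8N\tau+3\sqrt{\tau\bar B}\big).
\end{equation}
In particular, the convolution integral $V_i(\gamma(r),r)$ converges absolutely for a.e.\ $r$, and
\begin{equation}\label{R}
\int_s^t|V_i(\gamma(r),r)|\rmd r\le\tfrac14\cE+R,\qquad R=24N^2\tau+3N\sqrt{\tau\bar B}.
\end{equation}
Suppose now that the solution is admissible. Insert a minimizer and a constant curve in \eqref{LO}, and use $|\gamma(t)-\gamma(s)|^2\le\tau\cE$. We obtain
\begin{equation}\label{sand}
Q_{2\tau}U_i(\cdot,s)-R\le U_i(\cdot,t)\le U_i(\cdot,s)+R.
\end{equation}
Moreover, every minimizer satisfies
\begin{equation}\label{minE}
\tfrac14\cE\le\max U_i(\cdot,t)-\min U_i(\cdot,s)+R.
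\end{equation}

\subsection{Approximation and consistency}
Let $\zeta_m\ge0$ be even mollifiers, and put $k^m=\zeta_m*k$ and $u_{i,0}^m=\zeta_m*u_{i,0}$. Mollification does not increase $N$, $\kappa$ or $\omega$, so our estimates for the kernel $k^m$ hold with the quantities belonging to $k$. By \cite[Theorem 1]{QX}, the problem with kernel $k^m$ and data $u^m_{i,0}$ has a global entropy solution $(u_1^m,u_3^m)$, with total variation bounded in time for each fixed $m$.

The functions $V_i^m$ and all their $x$-derivatives are Lipschitz in $(x,t)$. For such a given potential, the primitive $U_i^m$ of the entropy solution, normalized by \eqref{HJ}, is the viscosity solution, since both are vanishing viscosity limits. It is given by \eqref{LO}, and the minimum is attained. These facts are classical; see \cite{KR,CS}. Thus the approximate solutions are admissible. Moreover,
\[
\int_\T\big(u_1^m\px V_1^m+u_3^m\px V_3^m\big)\rmd x=0
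\]
because $k^m_3(x)=k^m_1(-x)$. Hence \eqref{ent} with $\eta=u^2/2$ shows that $E^m(t)$ is nonincreasing.

\begin{prop}\label{prop:cons}
Assume that
\begin{equation}\label{apriori}
\sup_mE^m(s)<\infty\ \text{ for all }s>0,\qquad \lim_{t\to0}\sup_m\|U_i^m(\cdot,t)-U_i^m(\cdot,0)\|_\infty=0.
\end{equation}
Then a subsequence converges to an admissible solution of \eqref{usys}. The convergence of $u_i^m$ is strong in $L^2(\T\times(0,T))$ for every $T$, and weak in $L^2(\T)$ at every $t>0$.
\end{prop}

\begin{proof}
\emph{Step 1. Convergence of the primitives.} For $t\ge s>0$, the functions $\px U_i^m$ are bounded in $L^2(\T)$ and $\pt U_i^m$ are bounded in $L^1(\T)$. So $U_i^m$ is equicontinuous there. The initial values converge uniformly, since $u^m_{i,0}\to u_{i,0}$ in $L^1$. By \eqref{apriori}, a subsequence satisfies $U_i^m\to U_i$ uniformly on each $\T\times[0,T]$.

Put $u_i=\px U_i$. Then $u_i^m\rightharpoonup u_i$ in $L^2(\T)$ at each $t>0$, and also in $L^2(\T\times(0,T))$ by \eqref{mu}. The mean $\mu_i$ of $U_i$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$.

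\emph{Step 2. Strong convergence.} We claim that
\begin{equation}\label{claim}
-\mu_i'(s)\le\tfrac12\|u_i(\cdot,s)\|_2^2\quad\text{for a.e. }s>0.
\end{equation}
Take $i=1$; the other case is symmetric. Fix $s>0$, $0<\eps<1/100$ and a smooth $\phi$ with $\|k-\phi\|_1<\eps$. For large $m$ we have $\|k^m-\phi\|_1<\eps$. We drop the index $m$ until \eqref{low}. Constants $C$ may depend on $N$ and $\sup_mE^m(s)$, and $C_\eps$ also on $\eps$ and $\phi$.

Let $t=s+\tau$ with $0<\tau\le1$, and let $\gamma$ be a minimizer for $U_1(x,t)$ on $[s,t]$. Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal function of $\px S(\cdot,s)$. Since $|\gamma(s)-x|\le\sqrt{\tau\cE}$,
\[
B(y)\le\sqrt{\tau\cE}\,\mathcal M(x+y)+S(x+y,s)-S(x+y,t)\le\cE+\tau H(x+y),
\]
where $H=\mathcal M^2+(S(\cdot,s)-S(\cdot,t))/\tau$. The maximal theorem and \eqref{mu} give $0\le\int_\T H\le C$. By Lemma \ref{lem:curve},
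\[
G(y)\le24\cE+64N^2\tau+8\tau(\Pi*H)(x+y).
\]
Using $|u_3|\le\frac12(u_3^2+1)$, we find
\[
\int_s^t|(k-\phi)*u_3|(\gamma(r),r)\rmd r\le\frac12\int_\T|k-\phi|(z)\big(G(-z)+\tau\big)\rmd z\le12\eps\cE+\tau J(x),
\]
where $J=\eps(32N^2+\frac12)+4|k-\phi|*\Pi*H$. The function $J$ does not depend on $\gamma$, and $\int_\T J\le C\eps$.

By \eqref{usys}, $\phi*u_3$ is Lipschitz on $\T\times[s,\infty)$ with a constant $C_\eps$. Hence
\[
\int_s^t(\phi*u_3)(\gamma(r),r)\rmd r\le\tau(\phi*u_3)(x,s)+\eps\cE+C_\eps\tau^2.
\]
Put $\tau'=\tau/(1-26\eps)$, so that $(\frac12-13\eps)\cE\ge|x-\gamma(s)|^2/(2\tau')$. Then \eqref{LO} gives
\[
U_1(x,t)\ge\big(Q_{\tau'}U_1(\cdot,s)\big)(x)-\tau(\phi*u_3)(x,s)-\tau J(x)-C_\eps\tau^2.
\]
Since $\phi*u_3$ has zero mean, integration in $x$ yields
\begin{equation}\label{low}
\mu_1^m(s+\tau)\ge\int_\T Q_{\tau'}U_1^m(\cdot,s)\rmd x-C\eps\tau-C_\eps\tau^2.
\end{equation}
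This inequality passes to the uniform limit. Applying \eqref{HL} to the limit function $U_1(\cdot,s)$, we get
\[
\frac{\mu_1(s)-\mu_1(s+\tau)}\tau\le\frac{\|u_1(\cdot,s)\|_2^2}{2(1-26\eps)}+C\eps+C_\eps\tau.
\]
Letting $\tau\to0$ and then $\eps\to0$ proves \eqref{claim}.

By \eqref{mu} and \eqref{claim},
\[
\lim_{m\to\infty}\frac12\int_0^T\|u_i^m\|_2^2\rmd t=\mu_i(0)-\mu_i(T)\le\frac12\int_0^T\|u_i\|_2^2\rmd t.
\]
So the weak convergence in $L^2(\T\times(0,T))$ is strong. Then $V_i^m\to V_i$ in the same space, and the limit is a weak solution.

\emph{Step 3. Admissibility.} Let $\gamma^m\rightharpoonup\gamma$ in $H^1(s,t)$, and set
\[
F^m(y)=\int_s^tu_{i'}^m(\gamma^m(r)-y,r)\rmd r,\qquad F(y)=\int_s^tu_{i'}(\gamma(r)-y,r)\rmd r.
\]
By Lemma \ref{lem:curve}, $F^m$ is bounded in $L^\infty(\T)$. For smooth $\phi$,
\[
\int_\T\phi F^m\rmd y=\int_s^t(\phi'*U^m_{i'})(\gamma^m(r),r)\rmd r\to\int_\T\phi F\rmd y.
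\]
Thus $F^m\to F$ weakly-$*$ in $L^\infty$. Since $k_i^m\to k_i$ in $L^1$,
\[
\int_s^tV_i^m(\gamma^m(r),r)\rmd r=\int_\T k_i^mF^m\rmd y\to\int_\T k_iF\rmd y=\int_s^tV_i(\gamma(r),r)\rmd r.
\]
Taking $\gamma^m=\gamma$ shows that $U_i(x,t)$ is at most the expression in braces in \eqref{LO}, for every $\gamma$ ending at $x$. The minimizers for $U_i^m(x,t)$ are bounded in $H^1$ by \eqref{minE}. By lower semicontinuity of $\cE$, any weak limit of them gives equality.
\end{proof}

\section{Energy Estimate}\label{sec:en}

\begin{prop}\label{prop:en}
With an absolute constant $C$, the approximate solutions satisfy
\[
\sqrt{E^m(t)}\le C(1/t+N),\qquad t>0,
\]
and \eqref{apriori} holds.
\end{prop}

\begin{proof}
We drop the index $m$. Take $s=\tau=t/2$. We have $|U_i-\mu_i|\le\sqrt{E(s)}$ at both times $s$ and $t$. So \eqref{mu} gives $\bar B\le\frac12\tau E(s)+4\sqrt{E(s)}$, and therefore
\[
R\le C\Big(N^2\tau+N\tau\sqrt{E(s)}+\sqrt{E(s)}\Big).
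\]
By \eqref{sand}, $\mu_i(t)\ge\min U_i(\cdot,s)-R\ge\mu_i(s)-\sqrt{E(s)}-R$. Summing over $i$, and using \eqref{mu} and the monotonicity of $E$, we get $\frac12\tau E(t)\le2\sqrt{E(s)}+2R$. Thus
\[
E(t)\le C(1/t+N)\sqrt{E(t/2)}+CN^2.
\]
The number $X=\sup_{0<t\le T}\sqrt{E(t)}/(1/t+N)$ is finite, because the approximate data are smooth. The last inequality gives $X^2\le2CX+C$, which proves the first assertion.

Next take $s=0$, and let $M=\max_i\|u_{i,0}\|_1$, so that $|U_i(\cdot,0)|\le M$. By \eqref{sand} and \eqref{R},
\[
\bar B\le4M+2R\le4M+66N^2t+\tfrac12\bar B.
\]
Hence $R\le C(N^2t+N\sqrt{Mt})$, uniformly in $m$. The functions $U_i^m(\cdot,0)$ are bounded and equicontinuous, so $Q_{2t}U_i^m(\cdot,0)-U_i^m(\cdot,0)\to0$ as $t\to0$, uniformly in $x$ and $m$. The second part of \eqref{apriori} now follows from \eqref{sand}.
\end{proof}

Propositions \ref{prop:cons} and \ref{prop:en} give a global admissible solution, and \eqref{L2} follows by weak lower semicontinuity. Along a further subsequence, $E^m(s)\to E(s)$ for a.e.\ $s$. Also $E^m(0)\le E(0)$. For these $s$ and all $t>s$, we get $E(t)\le\liminf E^m(t)\le E(s)$. This proves (i).

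\section{Decay Analysis}\label{sec:dec}

We first record some properties of $\nu_n$. Passing to the complementary intervals in \eqref{nu} shows that $\nu_n(-f)=\nu_n(f)$. Hence $\nu_n$ is invariant under reflection as well as translation, and for bounded $f$,
\begin{equation}\label{conv}
\nu_n(\phi*f)\le\|\phi\|_1\nu_n(f).
\end{equation}
The moving averages $f_h(x)=\frac1h\int_x^{x+h}f$ satisfy $\nu_n(f_h)\le\nu_n(f)$ and converge to $f$ at Lebesgue points. So $\nu_n(f)=\sup_h\nu_n(f_h)$, and $\nu_n$ is lower semicontinuous under weak convergence in $L^2$.

It is therefore enough to prove \eqref{nubound} and the first bound in \eqref{TVbound} for the approximate solutions. In Sections \ref{ss:wide}--\ref{ss:rough} we work with these and omit the index $m$.

\subsection{Widening at a finite resolution}\label{ss:wide}

\begin{lem}\label{lem:wide}
Let $0<\theta\le t$ and $h>0$. Put $g_h=h^{-1}\delta_hU_i(\cdot,t)$ and $\rho(r)=h(r-t+\theta)/\theta$. Then for any $a_1\le b_1\le\dots\le b_n\le a_1+1$,
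\begin{equation}\label{wide}
\sum_{j=1}^n\big(g_h(b_j)-g_h(a_j)\big)\le\frac1\theta\sum_{j=1}^n(b_j-a_j)+\frac1h\int_{t-\theta}^t\omega(\rho(r))\,\nu_n(u_{i'}(\cdot,r))\rmd r.
\end{equation}
\end{lem}

\begin{proof}
Write $U=U_i$, $V=V_i$, $c=\dot\rho=h/\theta$, and
\[
Z(x,r)=U(x+\rho(r),r)-U(x,r)-cx.
\]
Choose curves $a_j(r),b_j(r)$ on $[t-\theta,t]$ such that $b_j(r)$ is a minimizer for $U(b_j,t)$ and $a_j(r)+\rho(r)$ is a minimizer for $U(a_j+h,t)$.

By \eqref{LO}, the increment of $U$ along a curve over a time interval $[r_1,r_2]$ is at most $\int(\frac12\dot\gamma^2-V)\rmd r$. Along a minimizer, equality holds on every subinterval. Comparing $b_j+\rho$ with the minimizer $b_j$, and $a_j$ with the minimizer $a_j+\rho$, we obtain
\begin{align*}
\big[Z(b_j(r),r)\big]_{r_1}^{r_2}&\le\int_{r_1}^{r_2}\Big(\tfrac12c^2-\delta_{\rho(r)}V(b_j(r),r)\Big)\rmd r,\\
\big[Z(a_j(r),r)\big]_{r_1}^{r_2}&\ge\int_{r_1}^{r_2}\Big(\tfrac12c^2-\delta_{\rho(r)}V(a_j(r),r)\Big)\rmd r.
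\end{align*}
Let $\Phi(r)=\sum_j\big(Z(b_j(r),r)-Z(a_j(r),r)\big)$. As long as the points stay ordered as in \eqref{nu}, it follows that
\begin{equation}\label{Phi}
\Phi(r_2)-\Phi(r_1)\le\int_{r_1}^{r_2}\nu_n\big(\delta_{\rho(r)}V(\cdot,r)\big)\rmd r.
\end{equation}

Extend the family periodically by $a_{j+n}=a_j+1$, $b_{j+n}=b_j+1$. Translates of minimizers by integers are minimizers, and $Z(x+1,r)=Z(x,r)-c$. So $\Phi$ may be computed over any one period of intervals.

Follow the curves backward from $r=t$. Whenever two consecutive points meet, delete both curves and their integer translates. If $a_j=b_j$, this removes an interval of length zero. If $b_j=a_{j+1}$, it fuses two intervals. In either case $\Phi$ is unchanged and the number of intervals drops, so \eqref{Phi} continues to apply. After finitely many steps one of three things happens:
\begin{itemize}
\item no interval is left, and $\Phi=0$;
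\item one interval fills the whole period, and $\Phi=-c$;
\item we reach $r=t-\theta$, where $Z=-cx$ and so $\Phi\le0$.
\end{itemize}
In all cases $\Phi(t)\le\int_{t-\theta}^t\nu_n(\delta_{\rho(r)}V(\cdot,r))\rmd r$. Since $\delta_\rho V_i=(\delta_\rho k_i)*u_{i'}$, we obtain \eqref{wide} from \eqref{conv} after dividing by $h$.
\end{proof}

\subsection{Entropy waves of bounded variation}
Suppose that $\kappa<\infty$, so that $\omega(\rho)\le\kappa\rho$. Let $v(t)=\frac12\max_i\TV u_i(\cdot,t)$. Letting $h\to0$ in \eqref{wide} and taking the supremum over all families gives
\begin{equation}\label{volt}
v(t)\le\frac1\theta+\frac\kappa\theta\int_{t-\theta}^t(r-t+\theta)\,v(r)\rmd r,\qquad0<\theta\le t.
\end{equation}
Put $f(t)=1/t+2\kappa$ and $\theta=\min\{t,1/\kappa\}$. Then $1/\theta\ge f(t)/3$. Since $(r-t+\theta)/r\le\theta/t$ for $0<r\le t$,
\[
\frac1\theta+\frac\kappa\theta\int_{t-\theta}^t(r-t+\theta)f(r)\rmd r\le\frac1\theta+\frac{\kappa\theta}t+\kappa^2\theta\le f(t).
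\]
The number $X=\sup_{(0,T]}v/f$ is finite. If $X>1$, then \eqref{volt} gives, for all $t\le T$,
\[
v(t)\le\frac1\theta+X\Big(f(t)-\frac1\theta\Big)\le\Big(X-\frac{X-1}3\Big)f(t),
\]
which contradicts the definition of $X$. Hence
\begin{equation}\label{TVu}
\TV u_i(\cdot,t)\le2/t+4\kappa.
\end{equation}
This is the first bound in \eqref{TVbound}.

\subsection{Rough entropy waves}\label{ss:rough}
Fix $n$ and suppose that $\Omega=\Omega(1/n)<\infty$. Put
\[
\lambda(t)=\max_i\nu_n(u_i(\cdot,t)),\qquad\Lambda=\sup_{[t/2,t]}\lambda,\qquad h_p=2^{-p}/n\quad(p\ge0).
\]
Consider a family of at most $n$ ordered intervals of total length at most $nh_p$. For $\theta\le t/2$, Lemma \ref{lem:wide} bounds the sum of the increments of $g_{h_p}$ over this family by $nh_p/\theta+\theta\omega(h_p)\Lambda/h_p$. We choose $\theta=\min\{t/2,\,h_p\sqrt{n/(\omega(h_p)\Lambda)}\}$ and find that the sum is at most
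\begin{equation}\label{Theta}
\Theta_p=\frac{2^{1-p}}t+2\sqrt{n\,\omega(h_p)\Lambda}.
\end{equation}

Now let $a_j,b_j$ be Lebesgue points of $u_i(\cdot,t)$, ordered as in \eqref{nu}, and discard the intervals with $a_j=b_j$. Let $p_j$ be the least $p\ge0$ with $h_p\le b_j-a_j$. For $p\ge p_j$ put
\[
D_p^j=g_{h_p}(b_j-h_p)-g_{h_p}(a_j).
\]
Since $g_h(x)$ is the mean of $u_i(\cdot,t)$ over $[x,x+h]$, we have $D^j_p\to u_i(b_j,t)-u_i(a_j,t)$ as $p\to\infty$.

Consider first the indices with $p_j=p$. The intervals $[a_j,b_j-h_p]$ have total length at most $nh_p$. Indeed, each is shorter than $h_p$ if $p\ge1$, and $nh_0=1$. Therefore $\sum_{p_j=p}D^j_p\le\Theta_p$.

Next let $p_j\le p$, and write $h=h_{p+1}$. From $g_{2h}(x)=\frac12(g_h(x)+g_h(x+h))$ we get
\[
D^j_{p+1}-D^j_p=\tfrac12\big(g_h(b_j-h)-g_h(b_j-2h)\big)+\tfrac12\big(g_h(a_j+h)-g_h(a_j)\big).
\]
Each bracket is an increment of $g_h$ over a subinterval of $[a_j,b_j]$ of length $h$. Applying \eqref{Theta} to the two families separately gives $\sum_{p_j\le p}(D^j_{p+1}-D^j_p)\le\Theta_{p+1}$.

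Summing over $p$, we arrive at
\[
\lambda(t)\le2\sum_{p\ge0}\Theta_p=\frac8t+4\sqrt{n\Omega\Lambda}\le\frac8t+\frac\Lambda4+16n\Omega.
\]
The number $Y=\sup_{0<t\le T}t(\lambda(t)-22n\Omega)_+$ is finite, and $\Lambda\le2Y/t+22n\Omega$. It follows that $Y\le8+Y/2$. So $Y\le16$, which proves (ii).

\begin{proof}[Proof of the Corollary]
We have $\Omega(h)\le(1-2^{-\vartheta/2})^{-2}Ah^\vartheta$, which gives the first bound. The case $n=1$ gives boundedness, since $\sigma_i$ has zero mean. For the second bound take $n=[1/h]$, so that $h\le1/n\le2h$. For any $f\in L^1(\T)$,
\[
\|\delta_hf\|_1=2\int_0^{1/n}\sum_{j=0}^{n-1}\big(\delta_hf(x+j/n)\big)_+\rmd x\le\frac2n\nu_n(f).\qedhere
\]
\end{proof}

\subsection{The entropy condition and uniqueness}
We return to the limit solution and complete (iii). Let $\kappa<\infty$. By \eqref{TVu}, the $u_i^m$ are uniformly bounded away from $t=0$. Also $\px V_i^m=k_i'*\zeta_m*u^m_{i'}\to\px V_i$ in $L^2(\T\times(0,T))$. So \eqref{ent} passes to the limit.

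Kruzhkov's estimate \cite{Kr} bounds the growth of the $L^1$ distance between two bounded entropy solutions of Burgers equations by the time integral of the $L^1$ distance between their sources. Since $\|k_i'*f\|_1\le\kappa\|f\|_1$, Gronwall's lemma gives, for any two entropy solutions of \eqref{usys},
\begin{equation}\label{Kr}
\sum_i\|(u_i-\tilde u_i)(\cdot,t)\|_1\le e^{\kappa(t-s)}\sum_i\|(u_i-\tilde u_i)(\cdot,s)\|_1,\qquad0<s<t.
\end{equation}
Letting $s\to0$ shows that entropy solutions are unique.

Applying \eqref{Kr} to $u^m$ and its translates, and letting $m\to\infty$, we get
\[
\sum_i\|\delta_hu_i(\cdot,t)\|_1\le e^{\kappa t}\sum_i\|\delta_hu_{i,0}\|_1.
\]
Thus $\{u_i(\cdot,t):0\le t\le T\}$ is precompact in $L^1$. Since $U_i$ is continuous, $u_i\in C([0,\infty);L^1)$. Hence our solution is the entropy solution.

The same inequality gives $M_S(t)\le e^{\kappa t}M_S(0)$. This proves the second bound in \eqref{TVbound} if $\kappa=0$ or $M_S(0)=0$, and there is nothing to prove if $M_S(0)=\infty$. Otherwise write $\alpha M_S(0)=L\kappa$ and $z=4/(L+2)\in(0,2)$. If $\kappa t\ge z$, then \eqref{TVu} gives
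\[
\alpha M_S(t)\le4/t+8\kappa\le(L+10)\kappa.
\]
If $\kappa t\le z$, we use $e^z-1\le2z/(2-z)=4/L$ and get $\alpha M_S(t)\le(L+4)\kappa$. This completes (iii).

Finally we prove (iv), by an argument of Yudovich type \cite{Yu}. Let $u,\tilde u$ be admissible solutions with the same data, and put
\[
d(t)=\max_i\|(U_i-\tilde U_i)(\cdot,t)\|_\infty.
\]
Fix $T$ and suppose that $d(s)=0$ for some $s<T$. Let $k_{i,h}$ be the moving average of $k_i$ over length $h$. Then $\|k_{i,h}'\|_1\le\omega(h)/h$, $\|k_i-k_{i,h}\|_1\le\omega(h)$, and
\[
V_i-\tilde V_i=k_{i,h}'*(U_{i'}-\tilde U_{i'})+(k_i-k_{i,h})*(u_{i'}-\tilde u_{i'}).
\]
By \eqref{minE}, the minimizers of either solution on subintervals of $[0,T]$ have uniformly bounded $\cE$. We use a minimizer of each solution as a competitor for the other, and estimate the last term above by \eqref{trace}. This gives
\[
d(t)\le\frac{\omega(h)}h\int_s^td(r)\rmd r+C_T\,\omega(h),\qquad s<t\le T,
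\]
with $C_T$ independent of $h$. By assumption, $\omega(h)\le Ah\log\frac1h$ for some $A>0$ and a sequence $h\to0$. Along this sequence, Gronwall's lemma yields
\[
d(t)\le C_TA\,h^{1-A(t-s)}\log\tfrac1h.
\]
So $d(t)=0$ whenever $t-s<1/A$. Starting from $s=0$ and iterating, we get $d\equiv0$. The proof of Theorem \ref{main} is complete.\qed

\appendix

\section{Optimality of the Bounds}\label{app}

For $k=0$ and $t_0>0$, the periodic sawtooth given by $u_i=x/(t+t_0)$ on $|x|<\frac12$ is an entropy solution with $\TV u_i=2/(t+t_0)$. Letting $t_0\to0$ shows that the term $2/(\alpha t)$ in \eqref{TVbound} is sharp. It also shows that the terms in $1/t$ in \eqref{L2} and \eqref{nubound} have the right order.

For the remaining terms we use the limiting form of Pego's travelling waves \cite{Pego}. Let $\ell>0$, $n\ge1$ and $k=\ell\cos2\pi nx$. Put
\[
u_1=u_3=u=c-a|\sin\pi n\xi|,\qquad\xi=x-ct,\qquad a=\frac{8\ell}{3\pi},\qquad c=\frac{2a}\pi.
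\]
Then $u$ has zero mean, and its coefficient of $\cos2\pi n\xi$ is $4a/(3\pi)$. Hence
\[
k*u=\frac{a^2}4\cos2\pi n\xi,\qquad \frac12(u-c)^2+k*u=\frac{a^2}4.
\]
So $u$ is a Lipschitz solution of \eqref{usys}, and by uniqueness it is the solution of Theorem \ref{main}. Here $N=2\ell/\pi$, $\kappa=4n\ell$ and $\Omega(1/n)\le47\ell$. At all times,
\[
\|u\|_2=\frac43\Big(\frac12-\frac4{\pi^2}\Big)^{1/2}N,\qquad \nu_n(u)=na\ge\frac1{56}\,n\,\Omega(1/n),\qquad \TV u=\frac4{3\pi}\kappa.
\]
Thus the time-independent terms in \eqref{L2}, \eqref{nubound} and the first bound in \eqref{TVbound} can be improved only by absolute factors.

Now take $\ell=n^{-\vartheta}$ with $0<\vartheta\le1$. The kernels are bounded in $C^{0,\vartheta}$ uniformly in $n$, while $\nu_n(u)$ is of order $n^{1-\vartheta}$ and $\|\delta_{1/(2n)}u\|_1$ is of order $n^{-\vartheta}$. So the exponents in the Corollary are optimal. In particular, $M_E$ cannot be replaced in the first bound of \eqref{TVbound} by any H\"older norm of $\sigma_2$ of order less than one.

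\begin{thebibliography}{99}

\bibitem{BN} A. Bressan and K.T. Nguyen, Global existence of weak solutions for the Burgers--Hilbert equation, \emph{SIAM J. Math. Anal.} 46 (2014), 2884--2904.

\bibitem{BY} A. Bressan and T. Yang, A sharp decay estimate for positive nonlinear waves, \emph{SIAM J. Math. Anal.} 36 (2004), 659--677.

\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.

\bibitem{CPT} P. Cardaliaguet, A. Porretta and D. Tonon, Sobolev regularity for the first order Hamilton--Jacobi equation, arXiv:1411.0227.

\bibitem{Ch} Z.A. Chanturia, The modulus of variation of a function and its application in the theory of Fourier series, \emph{Dokl. Akad. Nauk SSSR} 214 (1974), 63--66.

\bibitem{FN} E. Ftaka and K.T. Nguyen, On scalar nonlinear balance laws with singular nonlocal sources, arXiv:2605.17422.

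\bibitem{GL} J. Glimm and P.D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, \emph{Mem. Amer. Math. Soc.} 101 (1970).

\bibitem{GG} P. Goatin and L. Gosse, Decay of positive waves for $n\times n$ hyperbolic systems of balance laws, arXiv:0909.4768.

\bibitem{GN} K. Grunert and K.T. Nguyen, On the Burgers--Poisson equation, arXiv:1510.09144.

\bibitem{HS} J.K. Hunter and E.B. Smothers, On the resonant reflection of weak, nonlinear sound waves off an entropy wave, arXiv:1810.11913.

\bibitem{KR} K.H. Karlsen and N.H. Risebro, A note on front tracking and the equivalence between viscosity solutions of Hamilton--Jacobi equations and entropy solutions of scalar conservation laws, \emph{Nonlinear Anal.} 50 (2002), 455--469.

\bibitem{Kr} S.N. Kruzhkov, First order quasilinear equations in several independent variables, \emph{Math. USSR-Sb.} 10 (1970), 217--243.

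\bibitem{MX} O.I.H. M{\ae}hlen and J. Xue, One-sided H\"older regularity of global weak solutions of negative order dispersive equations, arXiv:2107.01039.

\bibitem{MR} A. Majda and R. Rosales, Resonantly interacting weakly nonlinear hyperbolic waves. I, \emph{Stud. Appl. Math.} 71 (1984), 149--179.

\bibitem{MRS} A. Majda, R. Rosales and M. Schonbek, A canonical system of integrodifferential equations arising in resonant nonlinear acoustics, \emph{Stud. Appl. Math.} 79 (1988), 205--262.

\bibitem{Mat} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 29 (1982), 401--441.

\bibitem{Pego} R.L. Pego, Some explicit resonating waves in weakly nonlinear gas dynamics, \emph{Stud. Appl. Math.} 79 (1988), 263--270.

\bibitem{QX} P. Qu and Z. Xin, Global entropy solutions to weakly nonlinear gas dynamics, arXiv:1606.00555.

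\bibitem{Sch} S. Schochet, Resonant nonlinear geometric optics for weak solutions of conservation laws, \emph{J. Differential Equations} 113 (1994), 473--504.

\bibitem{TY} B. Temple and R. Young, The nonlinear theory of sound, arXiv:2305.15623.

\bibitem{Yu} V.I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. i Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
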